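\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Laplacian Flow: Rough Initial Data]{Laplacian Flow for Closed $G_2$-Structures: Rough Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
On a compact manifold $M^7$, the Laplacian flow can be started, uniquely up to diffeomorphism, from every continuous closed $G_2$-structure. The same holds for every closed 3-current that is asymptotic at small scales, in a weak norm, to constant definite forms. The solutions that start at such currents are exactly those with curvature $o(1/t)$.
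\end{abstract}
\maketitle

\section*{Introduction}
Hamilton's Ricci flow \cite{Ha} needs very little regularity of the initial metric. M. Simon \cite{MS} started it from continuous metrics, Koch and Lamm \cite{KL,KL2} treated this and other flows with small data in $L^\infty$ or BMO, and Burkhardt-Guim \cite{BG} proved uniqueness up to diffeomorphism for continuous metrics. In the same spirit, Hershkovits \cite{He} ran mean curvature flow from Reifenberg sets.

Here we study the corresponding problem for Bryant's Laplacian flow \cite{Br}
\begin{equation}\label{Flow}
\frac{d}{dt}\sigma=\Delta_\sigma\sigma,\qquad d\sigma=0,
\end{equation}
of $G_2$-structures on a compact manifold $M^7$. Bryant and Xu \cite{BX} proved that a smooth closed $G_2$-structure is the initial value of a unique smooth solution for a short time. Xu and Ye \cite{XY} allowed data of class $C^{4,\gamma}$. Lotay and Wei \cite{LW} gave another proof of uniqueness and bounded the existence time in terms of curvature, and Khan \cite{Kh} treated asymptotically conical manifolds. The work closest to ours is that of C. Li and Y. Li \cite{LL}, who bound the existence time and the derivatives of a solution whose initial value is $C^0$-close to a torsion free structure.

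We assume no derivatives of the initial value and no closeness to a torsion free structure. The initial value need not even be a function. It will be a \emph{3-current}, by which we mean a 3-form with distribution coefficients, so we must say when such an object is definite.

Fix a metric $h$ on $M$, with Levi-Civita connection $D$. After multiplying $h$ by a large constant, its injectivity radius exceeds 1, and in normal coordinates its Christoffel symbols have $C^3$-norm at most 1 on the unit ball. A definite form $c\in\Lambda^3T_x^*M$ determines a metric $g_c$. Let $K(c)\geq1$ be the least $K$ with $K^{-2}h\leq g_c\leq K^2h$. Choose $u:\R^7\to T_xM$ such that $u^*c$ is the standard definite form $\phi$. The \emph{chart of $(x,c,s)$}, for $s>0$, and the expression of a 3-current $\sigma$ in it, are
\[
\chi(z)=\exp_x(s\,uz),\qquad \sigma_\chi=s^{-3}\chi^*\sigma .
\]
On the ball $B_R\subset\R^7$ we use the weak norm
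\[
\|\psi\|_R=\sup\Big\{\int\psi\wedge\eta:\ \eta\in C_c^\infty(B_R,\Lambda^4),\ |\partial\eta|\leq1\Big\},\qquad\|\psi\|=\|\psi\|_1 .
\]

\begin{definition}
Let $0<\eps\leq1$. An \emph{$\eps$-model} for a 3-current $\sigma$ on $(0,r]$ is a family of definite forms $c_s(x)$, continuous in $(x,s)\in M\times(0,r]$, such that the charts $\chi=\chi_{x,s}$ of $(x,c_s(x),s)$ satisfy
\begin{equation}\label{Model}
\|\sigma_\chi-\phi\|\leq\eps,\qquad sK(c_s(x))^2\leq\eps .
\end{equation}
Let $m(\sigma,r)$ be the infimum of the $\eps$ for which such a model exists. We call $\sigma$ \emph{definite} if $m(\sigma,r)\to0$ as $r\to0$.
\end{definition}

This is a condition of Reifenberg type, and it does not depend on the choice of $u$. The forms $c_s(x)$ may degenerate or blow up as $s\to0$. Continuous $G_2$-structures are definite currents, and so are some closed forms with a singular measure as a coefficient (\S\ref{Examples}).

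\begin{theorem}\label{Thm}
There are absolute positive constants $\eps_0<\eps_1$, $\theta_0$ and $C$ for which the following holds on every compact $M^7$. Say that a smooth solution $\sigma(t)$, $0<t\leq T$, of (\ref{Flow}) \emph{starts at} $\sigma_0$ if there are $r'>0$, times $t_k\to0$ and diffeomorphisms $F_k$ of $M$ with
\[
F_k^*\sigma(t_k)\to\sigma_0\ \text{ as currents},\qquad m(F_k^*\sigma(t_k),r')<\eps_1 .
\]
\begin{enumerate}
\item If $\sigma_0$ is a closed 3-current and $m(\sigma_0,r)<\eps_0$, then there is a solution $\sigma(t)$, $0<t\leq r^2$, that starts at $\sigma_0$. It satisfies
\[
t\,|\Rm|\leq C\,m(\sigma_0,\sqrt t).
\]
\item Every other solution that starts at this $\sigma_0$ equals $G^*\sigma(t)$, as long as both are defined, for a single diffeomorphism $G$.
\item Conversely, let $\sigma(t)$, $0<t\leq T$, be any smooth solution with $\theta=\limsup_{t\to0}t\max_M|\Rm|<\theta_0$. Then $\sigma(t)$ converges as $t\to0$ to a closed 3-current $\sigma_0$ with $\lim_{r\to0}m(\sigma_0,r)\leq C\sqrt\theta$, and it starts at $\sigma_0$. Two such solutions with the same limit are equal.
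\end{enumerate}
In particular, the solutions that start at closed definite currents are exactly those with $|\Rm|=o(1/t)$.
\end{theorem}

Part (2) assumes no curvature bound. For familiar classes of data the theorem gives the following.

\begin{corollary}\label{Cont}
Let $\sigma_0$ be a continuous $G_2$-structure on $M$ that is closed as a current. There are a smooth solution $\sigma(t)$, $0<t\leq T$, of (\ref{Flow}) and diffeomorphisms $F_t$ with $F_t^*\sigma(t)\to\sigma_0$ uniformly as $t\to0$. Any two such solutions differ by a single diffeomorphism. If $\sigma_0$ is H\"older continuous, the $F_t$ may be replaced by one $C^1$ diffeomorphism.

Parts (1) and (2) of Theorem \ref{Thm} also apply to every measurable closed $G_2$-structure $\sigma_0$ of class VMO, for instance of class $W^{1,7}$, with $K(\sigma_0)$ bounded. In that case $F_t^*\sigma(t)\to\sigma_0$ in $L^p$ for all $p<\infty$.
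\end{corollary}

The smallness assumptions cannot be dropped. Existence fails for some bounded measurable closed $G_2$-structures with $K(\sigma_0)$ bounded, and there are distinct solutions with $|\Rm|=\mathrm{const}/t$ and the same limit (\S\ref{Sharp}).

The proof goes through DeTurck's trick \cite{De}, as in \cite{BX}. With $\nabla$ the Levi-Civita connection of $g=g_\sigma$, put $V(\sigma)=\mathrm{tr}_g(\nabla-D)$ and consider
\begin{equation}\label{Mod}
\frac{d}{dt}\sigma=\Delta_\sigma\sigma+\mathcal L_{V(\sigma)}\sigma,\qquad d\sigma=0 .
\end{equation}
We measure a smooth family $\sigma(t)$, $0<t\leq T$, in its own metric, by
\[
\delta(\sigma,T)=\sup_{M\times(0,T]}\sqrt t\,\max\{|D\sigma|_\sigma,\ K(\sigma)^2\}.
\]
The theorem reduces to the next statement.

\begin{lemma}\label{Lemma}
There are absolute positive constants $\delta_1$, $\eps_1$, $C$ such that:
\begin{enumerate}
\item If $\sigma_0$ is a closed 3-current and $m(\sigma_0,r)<\eps_1$, then (\ref{Mod}) has a smooth solution on $(0,r^2]$ that converges to $\sigma_0$ as $t\to0$, with
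\[
\delta(\sigma,t)\leq C\,m(\sigma_0,\sqrt t)\leq\delta_1\qquad(0<t\leq r^2).
\]
It is smooth up to $t=0$ when $\sigma_0$ is a smooth $G_2$-structure.
\item Two solutions of (\ref{Mod}) on $(0,T]$ with $\delta(\cdot,T)\leq\delta_1$ that converge to the same current are equal.
\end{enumerate}
\end{lemma}

The equation is not uniformly parabolic with respect to $h$ as $t\to0$, so there is no fixed linear operator to perturb from. We use three facts instead:
\begin{enumerate}
\item A closed current can be smoothed along the ellipsoids of a model, keeping it closed and keeping $m$ small;
\item A closed current determines its $\eps$-model up to $O(\eps)$;
\item The right side of (\ref{Mod}) is $d$ of a 2-form of size $t^{-1/2}$. This is integrable, so initial values survive in blow-up limits.
\end{enumerate}
The divergence structure in (3) is also used in \cite{LL}. The idea of deriving estimates from a Liouville theorem by blow-up is that of L. Simon \cite{LS}.

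Facts (1) and (2) are proved in \S\ref{G2str}. In \S\ref{DeTurck} we set up the modified flow and its local estimates. Theorem \ref{Thm} and Corollary \ref{Cont} are deduced from Lemma \ref{Lemma} in \S\ref{Proof}, and \S\ref{ProofLemma} contains the proof of the lemma.

Throughout, $C$ denotes absolute constants and $C_R$ constants depending only on $R$. The word ``small'' means smaller than a constant of the same kind. None of these depends on $(M,h)$.

\section{Manifolds with rough $G_2$-structures}\label{G2str}
\subsection{Definite forms}
Our conventions are those of \cite{Br}:
\begin{align*}
\phi&=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},\\
*\phi&=e^{4567}+e^{2367}+e^{2345}+e^{1357}-e^{1346}-e^{1256}-e^{1247}.
\end{align*}
The definite forms make up the open $GL(7,\R)$-orbit of $\phi$, whose stabilizer is $G_2\subset SO(7)$. The metric of a definite form $c$ is given by
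\[
6\,g_c(v,w)\,\vol_c=(v\lrcorner c)\wedge(w\lrcorner c)\wedge c .
\]
Regard volume forms as positive densities. This formula and its determinant show that, for definite $c,c'$ with $|c'|_c\leq P$,
\begin{equation}\label{Alg}
g_{c'}\,\vol_{c'}\leq CP^3g_c\,\vol_c,\qquad \vol_{c'}\leq CP^{7/3}\vol_c .
\end{equation}
Let $\Lambda(c,c')$ be the least $\Lambda\geq1$ with $\Lambda^{-2}g_c\leq g_{c'}\leq\Lambda^2g_c$. Fix $\kappa>0$ such that every $c$ with $|c-\phi|\leq\kappa$ is definite and has $\Lambda(c,\phi)\leq2$.

\subsection{Charts and models}
Let $\chi$ be the chart of $(x,c,s)$, where $sK(c)^2\leq\eps$. It is defined on $B_{1/\eps}$. The Christoffel symbols of $D$ in this chart are $\Gamma(z)=s\,u^{-1}\Gamma^h(suz)(u\,\cdot,u\,\cdot)$, where $\Gamma^h$ are those in normal coordinates. As $\Gamma^h(0)=0$ and $|u|,|u^{-1}|\leq K(c)$,
\begin{equation}\label{Gamma}
\|\Gamma\|_{C^3(B_R)}\leq C_R\,\eps^2 .
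\end{equation}
Let $\chi'$ be the chart of $(y,c',s')$, with $y=\chi(z_0)$ and $z_0\in B_R$. Then $\chi^{-1}\chi'$ is a linear map followed by the exponential map of $\Gamma$ at $z_0$. For small $\eps$ and $|Lz|<R$ this gives
\begin{equation}\label{Trans}
\chi^{-1}\chi'(z)=z_0+Lz+E(Lz),\qquad \|E\|_{C^2(B_R)}\leq C_R\,\eps^2,
\end{equation}
where the linear map $L$ satisfies $L^*c'_\chi=(s'/s)^3\phi$.

\begin{lemma}\label{Gap}
Suppose that $(x,c,s)$ and $(y,c',s')$ both satisfy (\ref{Model}) for the same $\sigma$, that $y\in\chi(B_{1/2})$ and $s/2\leq s'\leq s$, and that $\Lambda(c'_\chi,\phi)\leq R$. If $\eps$ is small, then $|c'_\chi-\phi|\leq C_R\,\eps$.
\end{lemma}
\begin{proof}
By (\ref{Trans}), the ball of radius $1/(8R)$ about $z_0$ lies in $B_1$ and in $\chi^{-1}\chi'(B_1)$. Average $\sigma_\chi$ against a bump function on that ball. By the two hypotheses, the result is within $C_R\,\eps$ of both $\phi$ and $c'_\chi$.
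\end{proof}

\begin{lemma}\label{Coh}
Let $c$ be an $\eps$-model for $\sigma$, with $\eps$ small, and let $\chi=\chi_{x,s}$.
\begin{enumerate}
\item[(a)] $|(c_s)_\chi-\phi|\leq C_R\,\eps$ on $B_R$, and $\|\sigma_\chi-\phi\|_R\leq C_R\,\eps$.
\item[(b)] For $y\in\chi(B_R)$, the map $\chi^{-1}\chi_{y,s}$ is within $C_R\,\eps$, in $C^2(B_R)$, of a Euclidean motion preserving $\phi$.
\item[(c)] $\Lambda(c_s(x),c_{s'}(x))\leq2(s/s')^a$ for $s'\leq s$, where $a=C\eps\leq10^{-3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $|(c_{s'})_\chi(z)-\phi|$ is continuous on the connected set $B_{1/2}\times[s/2,s]$ and vanishes at $(0,s)$. By Lemma \ref{Gap} it takes no value in $(C\eps,\kappa]$. Hence it is at most $C\eps$. Taking $z=0$ and iterating gives (c).

Suppose the first estimate in (a) holds at $z_0$. For $y=\chi(z_0)$ and $s'=s$, the map $L$ in (\ref{Trans}) is then within $C_R\,\eps$ of $G_2$, which is (b) at $y$. The previous paragraph, applied at $y$, extends the estimate to the ball of radius $1/4$ about $z_0$. A number of steps depending on $R$ covers $B_R$. The second estimate in (a) follows from (b) and a partition of unity.
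\end{proof}

\subsection{Smoothing}
We apply de Rham's regularization \cite{dR} one chart at a time, to the difference between $\sigma$ and the constant form of the chart.

\begin{proposition}\label{Smooth}
Let $c$ be an $\eps$-model on $(0,r]$ for a closed 3-current $\sigma$, with $\eps$ small. For each $\lambda\in(0,r]$ there is a smooth closed $G_2$-structure $\sigma^\lambda$ with
\[
|\sigma^\lambda-c_\lambda|_{c_\lambda}\leq C\eps,\qquad
\|(\sigma^\lambda-\sigma)_{\chi_{x,s}}\|\leq C\eps\,(\lambda/s)^{1/2}\quad(\lambda\leq s\leq r).
\]
Consequently $m(\sigma^\lambda,r)\leq C\eps$, and $\sigma^\lambda\to\sigma$ as $\lambda\to0$.
\end{proposition}
\begin{proof}
Take a maximal family of charts $\chi_j=\chi_{x_j,\lambda}$ with the sets $\chi_j(B_{1/20})$ disjoint. By Lemma \ref{Coh}(b), overlapping charts of scale $\lambda$ differ by almost Euclidean motions. So the sets $\chi_j(B_{1/8})$ cover $M$, and each $\chi_j(B_1)$ meets fewer than $N$ others, for an absolute $N$. Divide the charts into $N$ classes so that the sets $\chi_j(B_1)$ in each class are disjoint.

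Fix $\varrho\in C_c^\infty(B_{3/4})$ equal to 1 on $B_{1/2}$. Fix $w_0\leq1/(100N)$ so that $\Theta_w(z)=z+\varrho(z)w$ is a diffeomorphism for $|w|\leq w_0$, and a bump function $\zeta$ of integral 1 on $B_{w_0}$. The operator
\[
\mathcal S\psi=\int\zeta(w)\,\Theta_w^*\psi\,dw
\]
commutes with $d$, is bounded for $\|\cdot\|$, and is the identity outside $B_{3/4}$.

Starting from $\sigma^{(0)}=\sigma$, obtain $\sigma^{(l)}$ from $\sigma^{(l-1)}$ by adding, in each chart $\chi_j$ of the $l$-th class, the closed current
\[
\beta_j=(\mathcal S-1)\big(\sigma^{(l-1)}_{\chi_j}-\phi\big),
\]
which is supported in $\overline B_{3/4}$. Put $\sigma^\lambda=\sigma^{(N)}$. Induction over the $N$ steps gives $\|\sigma^{(l)}_{\chi_j}-\phi\|\leq C\eps$ and $|\int\beta_j\wedge\eta|\leq C\eps\|\eta\|_{C^1(B_1)}$ for all $l$, $j$ and smooth $\eta$. Constant 4-forms are exact, so $\beta_j$ annihilates them. Therefore
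\begin{equation}\label{Beta}
\Big|\int\beta_j\wedge\eta\Big|\leq C\eps\sup_{B_1}|\partial\eta| .
\end{equation}

Just after the step that uses $\chi_j$, the form $\sigma^{(l)}_{\chi_j}-\phi$ is a convolution on $B_{1/2}$, so it is smooth and $O(\eps)$ there. Each later step averages pullbacks by maps that have bounded derivatives and move points by at most $2w_0$, and the constant forms of overlapping charts differ by $O(\eps)$. Both properties thus persist on a ball whose radius drops by $2w_0$ per step, and at the end they hold on $B_{1/4}$. With Lemma \ref{Coh}(a) this proves the first estimate.

Now let $\chi=\chi_{x,s}$ and $q=\lambda/s\leq 1$, and consider those $j$ for which $\chi_j(B_1)$ meets $\chi(B_1)$. Lemma \ref{Coh} and (\ref{Trans}), used at a common point, give $x_j\in\chi(B_C)$. Used at $x_j$, they show that $T_j=\chi^{-1}\chi_j$ has the form (\ref{Trans}) with $|L|\leq Cq^{1-a}$ and $|L^{-1}|\leq Cq^{-1-a}$. The sets $T_j(B_{1/20})$ are disjoint, so there are at most $Cq^{-7-7a}$ such $j$. On $B_1$ we have $|\partial T_j|\leq C|L|$ and $|\partial^2T_j|\leq C|L|^2$. Hence a test form $\eta$ on $B_1$ with $|\partial\eta|\leq1$ has $|\partial(T_j^*\eta)|\leq Cq^{5-5a}$. By (\ref{Beta}),
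\[
\Big|\int(\sigma^\lambda-\sigma)_\chi\wedge\eta\Big|\leq q^3\sum_j\Big|\int\beta_j\wedge T_j^*\eta\Big|\leq C\eps\,q^{1-12a}.
\]
This proves the second estimate, and the case $s=r$ gives the convergence. The two estimates show that $c_{\max(s,\lambda)}$ is a $C\eps$-model for $\sigma^\lambda$.
\end{proof}

\subsection{Uniqueness of models}
Two models could a priori test the current on ellipsoids of very different shapes. The inequalities (\ref{Alg}) rule this out.

\begin{proposition}\label{Rigid}
If $c$ and $c'$ are $\eps$-models on $(0,r]$ for the same closed 3-current $\sigma$, and $\eps$ is small, then $|c'_s-c_s|_{c_s}\leq C\eps$ for all $s$.
\end{proposition}
\begin{proof}
Fix $x$, and evaluate the models at $x$. It suffices to bound $\Lambda=\Lambda(c_s,c'_s)$ by an absolute constant for one value of $s$. Lemma \ref{Gap} then gives the estimate for that $s$, and by continuity for all $s$.

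By Lemma \ref{Coh}(c), $\Lambda=O(s^{-2a})$ as $s\to0$. So we can fix $s$ with $S=s\Lambda^2\leq r$. We may suppose $\Lambda\geq10$. Let $\chi$ be the chart of $(x,c_S,S)$ and $\chi'$ that of $(x,c'_s,s)$. The map $L=\chi^{-1}\chi'$ is linear, and Lemma \ref{Coh}(c) gives
\[
|L|\leq2\Lambda^{-1+2a}\leq1,\qquad |L^{-1}|\leq2\Lambda^{3+2a}\leq\Lambda^4 .
\]
Any 3-current $\psi$ has $\psi_{\chi'}=\Lambda^6L^*\psi_\chi$, so $\|\psi_{\chi'}\|\leq C\Lambda^{26}\|\psi_\chi\|$.

Apply Proposition \ref{Smooth} to the model $c$, with $\lambda=S\Lambda^{-52}$. We get $\|(\sigma^\lambda-\sigma)_{\chi'}\|\leq C\eps$, and hence $\|\sigma^\lambda_{\chi'}-\phi\|\leq C\eps$. Let $\bar c\in\Lambda^3T^*_xM$ be the average of $\exp_x^*\sigma^\lambda$ against a fixed bump function on the unit ball of the chart $\chi'$. Then $|\bar c-c'_s|_{c'_s}\leq C\eps$, so $\bar c$ is definite and $\Lambda(\bar c,c'_s)\leq2$.

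On the other hand, $\chi'(B_1)\subset\chi(B_1)$. On $B_1$ we have $|\sigma^\lambda_\chi|\leq C(S/\lambda)^{3a}$, by Proposition \ref{Smooth} and Lemma \ref{Coh}(a),(c). Thus $|\bar c|_{c_S}\leq C\Lambda^{156a}$, and
\[
|\bar c|_{c_s}\leq P:=C\Lambda^{162a}.
\]
So (\ref{Alg}) holds for the pair $(c_s,c'_s)$, with a larger $C$. By symmetry it also holds for $(c'_s,c_s)$. Multiplying the first inequality for one pair by the second for the other, we find $g_{c'_s}\leq CP^{16/3}g_{c_s}$ and $g_{c_s}\leq CP^{16/3}g_{c'_s}$. This says that $\Lambda^2\leq C\Lambda^{864a}$. Since $a\leq10^{-3}$, it follows that $\Lambda\leq C$.
\end{proof}

\subsection{Examples}\label{Examples}
\subsubsection{Continuous structures}
Let $c$ be a continuous $G_2$-structure and suppose $|\sigma-c|_c\leq\eps$ almost everywhere, with $\eps$ small. The constant family $c_s=c$ gives
\begin{equation}\label{Czero}
m(\sigma,r)\leq C\eps+o(1)\qquad(r\to0),
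\end{equation}
where the last term depends only on $c$ and $h$. In particular $c$ is a definite current.

\subsubsection{Vanishing mean oscillation}
Let $\sigma$ be a measurable $G_2$-structure with $K(\sigma)\leq K$, whose mean oscillation over balls tends to 0 uniformly with the radius. By the Poincar\'e inequality the latter holds if $\sigma\in W^{1,7}$. Let $c_s(x)$ be the mean of $\exp_x^*\sigma$ over the $h$-ball of radius $2Ks$. Its distance from the compact set $\{K(c)\leq K\}$ tends to 0. So for small $s$ it is definite with $K(c_s)\leq2K$, and the ball contains the ellipsoid $su(B_1)$, which has comparable volume. Hence $c$ is an $o(1)$-model on $(0,r]$ as $r\to0$, and $\sigma$ is definite.

\subsubsection{Singular measures}
Carleson \cite{Ca} constructed positive singular measures $\mu$ on the circle such that $\mu(I)/\mu(I')\to1$ uniformly for adjacent intervals of equal length tending to 0. On $T^7$ consider the closed current
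\[
\sigma=\phi+(\mu(x^1)-1)\,e^{123}.
\]
Let $b(x,\ell)$ be the mollification of $\mu$ at scale $\ell$. As $\ell\to0$, the distribution $\mu(x^1+\ell\,\cdot)/b(x,\ell)$ tends weakly to 1, uniformly in $x$. In particular $\ell\partial_\ell\log b\to0$. The form $\phi+(b-1)e^{123}$ has the metric
\[
b^{2/3}\sum_{i\leq3}(e^i)^2+b^{-1/3}\sum_{i\geq4}(e^i)^2 .
\]
Let $c_s(x)$ be this form at the unique small $\ell$ with $\ell\,b(x,\ell)^{1/3}=s$. Then $K(c_s)=s^{-o(1)}$ and $\|\sigma_\chi-\phi\|=o(1)$. So $\sigma$ is definite, although it is not an integrable function.

\section{DeTurck's Trick}\label{DeTurck}
\subsection{The modified operator}
For closed $\sigma$ put $\tau=d^*_\sigma\sigma$. The right side of (\ref{Mod}) is $d(\tau+V\lrcorner\sigma)$. Define $f_\sigma:\Lambda^3\to\Lambda^1$ by $\langle f_\sigma(\psi),\xi\rangle=\langle\psi\wedge\xi,*_\sigma\sigma\rangle$. For any $G_2$-structure, and a $g_\sigma$-orthonormal frame $e_k$, set
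\[
W(\sigma)=\sum_k\Big(e_k\lrcorner D_{e_k}\sigma+\tfrac12\,e^k\wedge f_\sigma(D_{e_k}\sigma)\Big).
\]
The next identity is a nonlinear form of the symbol computations in \cite{BX,XY}.

\begin{lemma}
If $d\sigma=0$, then $\tau+V(\sigma)\lrcorner\sigma=W(\sigma)$.
\end{lemma}
\begin{proof}
Use coordinates in which $\sigma(0)=\phi$ and the Christoffel symbols of $D$ vanish at 0. Both sides are then $G_2$-equivariant linear functions of $\partial\sigma(0)$. By the Poincar\'e lemma, the possible values of $\partial\sigma(0)$ are spanned by the tensors $\xi\otimes(\xi\wedge b)$ with $b\in\Lambda^2$. The group $G_2$ is transitive on orthonormal pairs, so we may take $\xi=e^1$, whose stabilizer is $SU(3)$. Modulo $e^1$, a 2-form is the sum of some $v\lrcorner\phi$ and an element of $\mathfrak{su}(3)\subset\Lambda^2\R^6$. Write $\psi=e^1\wedge b$, so that $W=e_1\lrcorner\psi+\frac12e^1\wedge f_\phi(\psi)$.

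If $b=v\lrcorner\phi$, the jet is that of the pullback of $\phi$ by $x\mapsto x+\frac12(x^1)^2v$. So $\tau=0$ and $V=v$. It is enough to check $v=e_1$ and $v=e_2$. For $e_1$ we have $f_\phi(\psi)=0$ and $W=e_1\lrcorner\phi$. For $e_2$ we have $\psi=e^{146}-e^{157}$ and $f_\phi(\psi)=-2e^3$, so $W=e^{46}-e^{57}-e^{13}=e_2\lrcorner\phi$.

If $b\in\mathfrak{su}(3)$, then $V=0$ and $f_\phi(\psi)=0$ by Schur's lemma, so $W=b$. Also $\psi\wedge\phi=0$ and $\psi\wedge*\phi=0$, that is, $\psi\in\Lambda^3_{27}$. The derivative of $\sigma\mapsto*_\sigma\sigma$ in such a direction is $-*\psi$ (see \cite{Br}). Hence $\tau=-d^*(x^1\psi)=b$.
\end{proof}

\subsection{Parabolicity}
In coordinates, the second term of $W$ contributes no second derivatives to $dW$, because $\partial_i\partial_k\sigma$ is symmetric. The first term gives the principal part of $-dd^*$. So for all $G_2$-structures, closed or not,
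\begin{equation}\label{Coord}
dW(\sigma)-d^*_\sigma d\sigma=g^{ij}\partial_i\partial_j\sigma+Q .
\end{equation}
Here $Q$ is a linear combination of the components of $\partial\sigma\otimes\partial\sigma$, $\Gamma\otimes\partial\sigma$ and $\partial\Gamma$, with universal smooth functions of $\sigma$ as coefficients.

The system $\partial_t\sigma=dW(\sigma)-d^*_\sigma d\sigma$ is thus strictly parabolic. It has a smooth short time solution for smooth data, which continues while $K(\sigma)$ and all derivatives stay bounded. Along it $\partial_t\,d\sigma=-\Delta_\sigma d\sigma$, so closed data stay closed and give solutions of (\ref{Mod}). Compare \cite{BV}, where the modified flow is also extended to non-closed forms.

\subsection{Local estimates}
Let $\sigma$ be a smooth family on $(0,T]$ with $\delta(\sigma,T)\leq\delta$. By \emph{its chart at $(x,t)$} we mean the chart $\chi$ of $(x,\sigma(x,t),\sqrt t)$, and we write $\sigma_\chi(z,p)=\sigma(pt)_\chi(z)$ for $0<p\leq1$. Then $\sigma_\chi(0,1)=\phi$, the bound (\ref{Gamma}) holds with $\eps=\delta$, and
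\begin{equation}\label{Grad}
|D\sigma_\chi|_{\sigma_\chi}\leq\delta\,p^{-1/2}.
\end{equation}
If $\sigma$ solves (\ref{Mod}), so does $\sigma_\chi$, with the connection $\chi^*D$. Let $\mathcal C^{2,1/2}$ be the parabolic H\"older space with two space derivatives, one time derivative and exponent $1/2$.

\begin{lemma}\label{Local}
If $\sigma$ solves (\ref{Mod}) and $\delta$ is small, then $\sigma_\chi-\phi$ has norm at most $C_R\,\delta$ in $\mathcal C^{2,1/2}(B_R\times[1/R,1])$. In particular, in the metric $g_\sigma$,
\begin{equation}\label{Bounds}
\sqrt t\,\big(|W|+|V|\big)+t\,\big(|\partial_t\sigma|+|DV|+|\Rm|\big)\leq C\delta .
\end{equation}
\end{lemma}
\begin{proof}
Work on $B_{R+2}\times[1/(2R),1]$. Suppose $|\sigma_\chi(0,p)-\phi|\leq\kappa/2$ for $p_0\leq p\leq1$. Integrating (\ref{Grad}) along rays shows, for these $p$, that $|\sigma_\chi-\phi|\leq\kappa$ and $|\partial\sigma_\chi|+|W(\sigma_\chi)|\leq C_R\,\delta$ on $B_{R+2}$. Average $\sigma_\chi$ against a bump function of radius $\ell\leq1$ centered at $z\in B_{R+1}$. The average is within $C_R\,\delta\ell$ of $\sigma_\chi(z,p)$. Since $\partial_p\sigma_\chi=dW$, its $p$-derivative is at most $C_R\,\delta/\ell$. The choice $\ell=|p-p'|^{1/2}$ gives
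\[
|\sigma_\chi(z,p)-\sigma_\chi(z,p')|\leq C_R\,\delta\,|p-p'|^{1/2}.
\]
This improves our supposition, so by continuity we may take $p_0=1/(2R)$.

By (\ref{Coord}), each component of $\sigma_\chi-\phi$ is now an $O(\delta)$ solution of a uniformly parabolic equation with H\"older coefficients and right side $O(\delta)$. The interior $L^q$ estimate, for large $q$, bounds the H\"older norm of $\partial\sigma_\chi$ by $C_R\,\delta$. The interior Schauder estimate finishes the proof. Both estimates are in \cite[Chapter IV]{LSU}.
\end{proof}

\subsection{Initial values}
The next lemma will be applied to both flows.

\begin{lemma}\label{Trace}
Let $\sigma(t)$, $0<t\leq T$, be smooth closed $G_2$-structures with $\partial_t\sigma=d\beta$, $\beta$ smooth. Suppose that, for a small $\delta$,
\[
\delta(\sigma,T)\leq\delta,\qquad \sqrt t\,|\beta|_\sigma+t\,|\partial_t\sigma|_\sigma\leq\delta .
\]
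Then $\sigma(t)$ converges to a closed current $\sigma_0$, and $\sigma(t)=\sigma_0+d\alpha(t)$ with
\begin{equation}\label{Alpha}
|\alpha(t)|_{\sigma(t)}\leq C\delta\sqrt t,\qquad|\alpha(t)|_h\leq C(t/T)^{1/4}.
\end{equation}
The family $c_s=\sigma(s^2)$ is a $C\delta$-model for $\sigma_0$ on $(0,\sqrt T]$. Moreover $m(\sigma(t),\sqrt T)\leq C\delta$ for every $t$.
\end{lemma}
\begin{proof}
The bound on $\partial_t\sigma$ gives $\Lambda(\sigma(t),\sigma(t'))\leq(t/t')^{C\delta}$ for $t'\leq t$. Hence $\int_0^t|\beta(t')|_{\sigma(t)}\,dt'\leq C\delta\sqrt t$, and $\alpha(t)=\int_0^t\beta$ converges uniformly. The second bound in (\ref{Alpha}) follows from $K(\sigma(t))^2\leq T^{-1/2}(T/t)^{C\delta}$.

In the chart at $(x,s^2)$, integrating (\ref{Grad}) along rays gives $|\sigma(s^2)_\chi-\phi|\leq C\delta$ on $B_1$. For $0\leq t\leq s^2$, where $\sigma(0)=\sigma_0$, the difference $(\sigma(s^2)-\sigma(t))_\chi$ is $d$ of a form bounded by $C\delta$. So $\sigma(\max(s^2,t))$ is a $C\delta$-model for $\sigma(t)$, for each $t\geq0$.
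\end{proof}

By (\ref{Bounds}), the lemma applies with $\beta=W$ to every solution of (\ref{Mod}) with $\delta(\sigma,T)$ small. We call $\sigma_0$ the \emph{initial value} of the solution.

\begin{corollary}\label{Compact}
Fix $(M,h)$, $T$ and a small $\delta$. Every sequence of solutions of (\ref{Mod}) with $\delta(\cdot,T)\leq\delta$ has a subsequence converging smoothly, on compact subsets of $M\times(0,T]$, to such a solution. Its initial values converge to the initial value of the limit.
\end{corollary}
\begin{proof}
We have $K(\sigma)\leq t^{-1/4}$. So Lemma \ref{Local} and higher Schauder estimates bound all derivatives away from $t=0$. The last assertion follows from the second bound in (\ref{Alpha}).
\end{proof}

The constant $\delta_1$ will be small enough for all results of this section.

\section{Proof of Theorem \ref{Thm} assuming Lemma \ref{Lemma}}\label{Proof}
\subsection{Short time existence}
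Let $\bar\sigma$ be the solution of (\ref{Mod}) that Lemma \ref{Lemma} attaches to $\sigma_0$. Define diffeomorphisms $\Psi_t$, $0<t\leq r^2$, by
\[
\frac{d}{dt}\Psi_t=-V(\bar\sigma(t))\circ\Psi_t,\qquad\Psi_{r^2}=Id .
\]
Then $\sigma(t)=\Psi_t^*\bar\sigma(t)$ solves (\ref{Flow}). With $F_t=\Psi_t^{-1}$ we have $F_t^*\sigma(t)=\bar\sigma(t)\to\sigma_0$. Lemma \ref{Trace} gives $m(\bar\sigma(t),r)\leq C\eps_0$, and we choose $\eps_0$ so that this is less than $\eps_1$. Thus $\sigma$ starts at $\sigma_0$. The curvature estimate is (\ref{Bounds}), applied on $(0,t]$. This proves (1).

\subsection{Uniqueness}\label{Uniq}
We restart the flow from small positive times, as in \cite{BG}. Let $\sigma'(t)$, $0<t\leq T$, start at $\sigma_0$, with data $r'$, $t_k$, $F_k$. Decreasing $r'$, we may assume $T':=(r')^2<\min(r^2,T)$.

Lemma \ref{Lemma} gives solutions $\bar\sigma_k$ of (\ref{Mod}), smooth on $M\times[0,T']$, with $\bar\sigma_k(0)=F_k^*\sigma'(t_k)$ and $\delta(\bar\sigma_k,T')\leq\delta_1$. By Corollary \ref{Compact} and Lemma \ref{Lemma}(2), $\bar\sigma_k\to\bar\sigma$ smoothly for $t>0$. Solve
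\[
\frac{d}{dt}\Phi_{k,t}=-V(\bar\sigma_k(t))\circ\Phi_{k,t},\qquad\Phi_{k,0}=F_k^{-1}.
\]
Then $\Phi_{k,t}^*\bar\sigma_k(t)$ is a smooth solution of (\ref{Flow}) with initial value $\sigma'(t_k)$. Uniqueness for smooth data \cite{BX,LW} yields, for large $k$,
\[
\Phi_{k,t}^*\bar\sigma_k(t)=\sigma'(t_k+t)\qquad(0\leq t\leq T').
\]
So the maps $\Phi_{k,T'}$ are isometries between two smoothly convergent sequences of metrics. A subsequence converges smoothly to a diffeomorphism, which we write as $\Psi_{T'}\circ G$. By the ODE, $\Phi_{k,t}\to\Psi_t\circ G$ for each $t\in(0,T']$. Hence $\sigma'(t)=G^*\sigma(t)$ for $t\leq T'$, and uniqueness for smooth data extends this to later times. This proves (2).

We can also identify $G$ when all $F_k=Id$. By (\ref{Bounds}) and $K\leq t^{-1/4}$ we have $|V(\bar\sigma_k)|_h\leq Ct^{-3/4}$. So $\Phi_{k,t}$, and hence $\Psi_t\circ G$, moves points by at most $Ct^{1/4}$. In that case
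\begin{equation}\label{Mark}
G^{-1}=\lim_{t\to0}\Psi_t .
\end{equation}

\subsection{The converse}
We need two results from \cite[\S2 and Theorem 1.2]{LW}. First, a closed $G_2$-structure satisfies
\[
|\nabla\sigma|^2+|\tau|^2+|\nabla\tau|\leq C|\Rm| .
\]
Second, if a solution of (\ref{Flow}) on a compact manifold has $|\Rm|+|\nabla\tau|\leq A$ on a time interval of length $1/A$, then $|\nabla^3\tau|\leq CA^2$ at the end of that interval.

Let $\sigma$ be as in (3). Choose $\theta'\in(\theta,\theta_0)$, and $t_0$ with $t|\Rm|\leq\theta'$ on $(0,t_0]$. For small $\theta_0$, the second result applies on $[t/2,t]$ and gives $|\nabla^3\tau|\leq Ct^{-2}$. Interpolation along geodesics gives
\[
\sup|\nabla^2\tau|^2\leq C\sup|\nabla\tau|\,\sup|\nabla^3\tau|\leq C\theta't^{-3}.
\]
Since $\partial_t\sigma=d\tau$, we have $t|\partial_t\sigma|\leq C\theta'$. So $\Lambda(\sigma(t),\sigma(t'))\leq(t'/t)^{C\theta'}$ for $t\leq t'\leq t_0$, and $\sqrt t\,K(\sigma)^2\to0$. The tensor $Z=\nabla-D$ satisfies
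\[
|\partial_tZ|\leq C|\nabla\partial_tg|\leq C\big(|\nabla^2\tau|+|\tau||\nabla\tau|\big)\leq C\sqrt{\theta'}\,t^{-3/2}.
\]
Integrating backwards from $t_0$,
\[
|Z(t)|_{\sigma(t)}\leq(t_0/t)^{C\theta'}|Z(t_0)|_{\sigma(t_0)}+C\sqrt{\theta'}\,t^{-1/2}.
\]
As $|D\sigma|\leq|\nabla\sigma|+C|Z|$, Lemma \ref{Trace} applies on a short interval $(0,T']$, with $\beta=\tau$ and $\delta=C\sqrt{\theta'}$. So $\sigma(t)$ converges to a closed current $\sigma_0$, and $m(\sigma_0,\sqrt{T'})$ and $m(\sigma(t),\sqrt{T'})$ are at most $C\sqrt{\theta'}$ for $t\leq T'$. We choose $\theta_0$ so that this is less than $\eps_0$. Then $\sigma$ starts at $\sigma_0$, with $F_k=Id$. Letting $\theta'\to\theta$ gives the stated bound on $m$.

If two such solutions have the same limit, \S\ref{Uniq} expresses both as pullbacks of the solution in (1). By (\ref{Mark}) the two diffeomorphisms agree. Theorem \ref{Thm} is proved.

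\subsection{Proof of Corollary \ref{Cont}}
In both cases \S\ref{Examples} provides a family $c_s$ that is an $o(1)$-model on $(0,r]$ as $r\to0$. So is $\bar\sigma(s^2)$, by Lemmas \ref{Lemma} and \ref{Trace}. Proposition \ref{Rigid} shows that $\bar\sigma(t)-c_{\sqrt t}\to0$ uniformly. In the VMO case $c_s\to\sigma_0$ boundedly and almost everywhere, hence in $L^p$. In the continuous case $c_s=\sigma_0$. Moreover, by (\ref{Czero}), every solution that converges uniformly to $\sigma_0$ modulo diffeomorphisms starts at $\sigma_0$, so Theorem \ref{Thm}(2) applies.

If $\sigma_0\in C^{0,\gamma}$, then $m(\sigma_0,r)=O(r^\gamma)$, and (\ref{Bounds}) gives $|V|+|DV|=O(t^{\gamma/2-1})$. This is integrable, so $\Psi_t$ converges in $C^1$ to a $C^1$ diffeomorphism $\Psi_0$. Then $(\Psi_0^{-1})^*\sigma(t)\to\sigma_0$ uniformly.\qed

\begin{remark}
Suppose a smooth solution becomes singular at $T<\infty$. Lemma \ref{Lemma} forces $m(\sigma(t),\sqrt{T-t})\geq\eps_1$ for all $t<T$. By (\ref{Czero}), $\sigma(t)$ cannot converge uniformly to a $G_2$-structure as $t\to T$. Hence $\int_0^T\max_M|\Delta_\sigma\sigma|\,dt=\infty$. That the integrand is unbounded was shown in \cite{LW}.
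\end{remark}

\subsection{The hypotheses are needed}\label{Sharp}
\subsubsection{Diffeomorphisms}
Let $F$ be a $C^1$ diffeomorphism of $T^7$ such that $\sigma_0=F^*\phi$ is not smooth. Approximating $F$ by smooth maps shows that the constant solution $\phi$ starts at $\sigma_0$. By (2), every solution that starts at $\sigma_0$ is constant in time, so none of them converges to $\sigma_0$ itself.

\subsubsection{Smallness in (1)}
Let $\Sigma\subset T^4$ be a smooth surface dual to $2(e^{12}+e^{34})$, so that $\Sigma\cdot\Sigma=8$, and let $X\to T^4$ be a double cover branched along $\Sigma$. The signature of $X$ is $-\frac12\Sigma\cdot\Sigma=-4$ (see \cite{Hi}). By Rokhlin's theorem $X$ is not spin. Arrange that the covering map is $(\rho,\vartheta)\mapsto(\rho,2\vartheta)$ in polar coordinates on small normal discs. It is then Lipschitz, with uniformly invertible derivative off the branch locus. The pullback $\sigma_0$ of $\phi$ to $M=X\times T^3$ is a measurable $G_2$-structure, closed as a current, with $K(\sigma_0)$ bounded. But $M$ is not spin and has no smooth $G_2$-structure at all.

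\subsubsection{Smallness in (3)}
We use homogeneous solutions of the kind studied by Lauret \cite{La}. Let $P\in SL(2,\mathbf Z)$ have trace greater than 2. The mapping torus of $P\times P\times Id$ on $T^6$ has a coframe with $e^1,e^6,e^7$ closed and
\[
de^2=e^{12},\quad de^3=e^{13},\quad de^4=-e^{14},\quad de^5=-e^{15}.
\]
Put $\sigma_0=\phi-e^{123}-e^{145}$. For constants $b_1,b_2>0$, the form $\sigma=\sigma_0+b_1e^{123}+b_2e^{145}$ is closed. It is the standard form in a coframe $E^i$ obtained by rescaling the $e^i$, with $e^1=kE^1$ and $k=(b_1b_2)^{-1/3}$. One computes
\[
d{*\sigma}=2k(E^{12367}-E^{14567}),\qquad\tau=2k(E^{23}-E^{45}),
\]
and $d\tau=4k^2(b_1e^{123}+b_2e^{145})$. So for every $b>0$,
\[
\sigma(t)=\sigma_0+(16t/3)^{3/4}\big(b\,e^{123}+b^{-1}e^{145}\big)
\]
solves (\ref{Flow}), and $|\Rm|$ is a fixed multiple of $k^2=3/(16t)$. These solutions are distinct, and all converge smoothly to the degenerate form $\sigma_0$.

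\section{Proof of Lemma \ref{Lemma}}\label{ProofLemma}
Both estimates in this section come from the following Liouville property.

\begin{lemma}\label{Liou}
Let $v$ be a 3-form on $\R^7\times(0,1]$ whose components solve the heat equation. Suppose that $|\partial v|\leq p^{-1/2}$ and
\begin{equation}\label{Weak}
\Big|\int v(p)\wedge\eta\Big|\leq C\sqrt p\int|d\eta|
\end{equation}
for all test forms $\eta$. Then $v=0$.
\end{lemma}
\begin{proof}
Averaging against bump functions of radius $\sqrt p$ shows that $v$ is bounded. So $v(p)$ is the heat evolution of $v(p')$ for $p'<p$. By (\ref{Weak}), $v(p')\to0$ weak-$*$ in $L^\infty$ as $p'\to0$.
\end{proof}

\subsection{The a priori estimate}
\begin{proposition}\label{Apriori}
There are absolute constants $\delta_1$, $C_1$ such that a solution of (\ref{Mod}) with $\delta(\sigma,T)\leq\delta_1$ and initial value $\sigma_0$ satisfies
\[
\delta(\sigma,T)\leq C_1\,m(\sigma_0,\sqrt T).
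\]
\end{proposition}
\begin{proof}
Otherwise there is a sequence of data $(M,h,T,\sigma)$ with $\delta=\delta(\sigma,T)\to0$, whose initial values have $\eps$-models $c$ on $(0,\sqrt T]$ with $\eps/\delta\to0$. We omit the index of the sequence. By Lemma \ref{Trace} and Proposition \ref{Rigid},
\[
|c_{\sqrt t}-\sigma(t)|_{\sigma(t)}\leq C\delta .
\]
In particular $\sqrt t\,K(\sigma)^2\leq4\eps<\delta/2$. So there is a point $(x,t)$ with $\sqrt t\,|D\sigma|_\sigma\geq\delta/2$.

Let $\chi$ be the chart of $\sigma$ at $(x,t)$, and let $\phi'$ be the constant form $c_{\sqrt t}(x)_\chi$. Then $|\phi'-\phi|\leq C\delta$. The chart of the model at $(x,\sqrt t)$ differs from $\chi$ by a linear map close to $G_2$, so Lemma \ref{Coh}(a) gives
\begin{equation}\label{Init}
\|(\sigma_0)_\chi-\phi'\|_R\leq C_R\,\eps=o(\delta)
\end{equation}
for each $R$. By Lemma \ref{Local}, a subsequence of $(\sigma_\chi-\phi')/\delta$ converges locally on $\R^7\times(0,1]$, with two space derivatives and one time derivative, to a form $v$. In (\ref{Coord}), $g$ tends to the Euclidean metric, and $Q=O(\delta^2)$ locally by (\ref{Gamma}). So $v$ solves the heat equation. From (\ref{Grad}) we get $|\partial v|\leq p^{-1/2}$, and (\ref{Alpha}) and (\ref{Init}) give (\ref{Weak}). Lemma \ref{Liou} says that $v=0$. But $|\partial v(0,1)|\geq1/2$.
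\end{proof}

\subsection{Dependence on the initial value}
\begin{proposition}\label{Stab}
After decreasing $\delta_1$, the following holds. Let $\sigma,\sigma'$ solve (\ref{Mod}) with $\delta(\cdot,T)\leq\delta_1$ and initial values $\sigma_0,\sigma_0'$. Let $\nu$ be the supremum of $\|(\sigma_0'-\sigma_0)_\chi\|$ over the charts of $\sigma$ at all points of $M\times(0,T]$. If $\nu\leq\delta_1$, then
\[
N:=\sup_{M\times(0,T]}\max\big\{|\sigma'-\sigma|_\sigma,\ \sqrt t\,|D(\sigma'-\sigma)|_\sigma\big\}\leq C\nu .
\]
\end{proposition}
\begin{proof}
Otherwise there is a sequence of examples in which $\delta(\sigma,T)$, $\delta(\sigma',T)$ and $\nu$ tend to 0, while $N>0$ and $\nu/N\to0$. By Lemma \ref{Trace}, both $\sigma(s^2)$ and $\sigma'(s^2)$ are $o(1)$-models for $\sigma'_0$. Proposition \ref{Rigid} and the gradient bounds show that $N$ is finite and tends to 0.

The formula for $W$ now gives $|W(\sigma')-W(\sigma)|_\sigma\leq CN/\sqrt t$. Integrating as in Lemma \ref{Trace},
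\begin{equation}\label{Diff}
\sigma'(t)-\sigma(t)=\sigma'_0-\sigma_0+d\gamma(t),\qquad|\gamma(t)|_{\sigma(t)}\leq CN\sqrt t .
\end{equation}

Choose $(x,t)$ where the quantity defining $N$ is at least $N/2$, and let $\chi$ be the chart of $\sigma$ there. The chart of $\sigma'$ differs from it by a linear map close to $G_2$. So by Lemma \ref{Local}, both $\sigma_\chi$ and $\sigma'_\chi$ tend to $\phi$ locally in $\mathcal C^{2,1/2}$. Subtract the equations that (\ref{Coord}) gives for them. The locally bounded forms $(\sigma'_\chi-\sigma_\chi)/N$ then solve linear systems whose coefficients tend, in local H\"older norms, to those of the heat equation. By the Schauder estimate, a subsequence converges with its first derivatives to a solution $v$ of the heat equation, and $|\partial v|\leq p^{-1/2}$.

Lemma \ref{Coh}(b) and a partition of unity give $\|(\sigma'_0-\sigma_0)_\chi\|_R\leq C_R\,\nu=o(N)$. With (\ref{Diff}) this gives (\ref{Weak}), so $v=0$. But $\max\{|v|,|\partial v|\}\geq1/2$ at $(0,1)$.
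\end{proof}

The case $\nu=0$ is part (2) of Lemma \ref{Lemma}.

\subsection{Construction of the solution}
First let $\sigma_0$ be a smooth closed $G_2$-structure with $C_1m(\sigma_0,r)\leq\delta_1/2$. Let $\sigma$ be the smooth solution of (\ref{Mod}) from \S\ref{DeTurck}, on its maximal interval $[0,T_*)$. The function $T\mapsto\delta(\sigma,T)$ is continuous and tends to 0 as $T\to0$. By Proposition \ref{Apriori}, it takes no value in $(\delta_1/2,\delta_1]$ for $T\leq r^2$. So it is at most $\delta_1/2$ whenever $T\leq r^2$ and $T<T_*$. If $T_*\leq r^2$, this would bound $K(\sigma)$ and all derivatives of $\sigma$ near $T_*$, as in Corollary \ref{Compact}, and the solution would continue. Hence $T_*>r^2$ and $\delta(\sigma,r^2)\leq\delta_1/2$.

Now let $\sigma_0$ be any closed 3-current with $m(\sigma_0,r)<\eps_1$. If $\eps_1$ is small, Proposition \ref{Smooth} gives smooth closed $G_2$-structures $\sigma_0^\lambda\to\sigma_0$ to which the previous paragraph applies. By Corollary \ref{Compact}, a subsequence of their solutions converges to a solution $\sigma$ of (\ref{Mod}) on $(0,r^2]$, with initial value $\sigma_0$ and $\delta(\sigma,r^2)\leq\delta_1$. Proposition \ref{Apriori}, applied on each interval $(0,t]$, gives $\delta(\sigma,t)\leq C_1m(\sigma_0,\sqrt t)$. This proves part (1) and completes the proof of Lemma \ref{Lemma}.

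\end{document}
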